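\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,a4wide}

\newcommand{\ts}{\otimes}
\newcommand{\pp}{{\bf P}}
\newcommand{\oo}{{\cal O}}
\newcommand{\ii}{{\cal I}}
\newcommand{\jj}{{\cal J}}
\newcommand{\mm}{{\cal M}}
\newcommand{\ra}{\rightarrow}
\newcommand{\mult}{{\rm mult}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Seshadri Constants and Finite Grids on Commutative Algebraic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Fischler and Nakamaye which bounds a Seshadri constant on a compactified commutative algebraic group in terms of the subgroup generated by an exceptional subvariety. In place of differential operators, separation of jets and B\'ezout's theorem, we use one intersection number and the argument, one variable at a time, which shows that a polynomial vanishing on a large grid is zero. The proof applies to all projective equivariant compactifications, in any characteristic, and gives a slightly better bound.
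\end{abstract}

\section*{Introduction}

Let $G$ be a connected commutative algebraic group of dimension $d\geq 1$, $X$ a compactification of $G$, and $L$ an ample line bundle on $X$. An interpolation estimate gives conditions under which the jets of a section of $L$ can be prescribed on a non-empty finite set $\Omega\subset G$. Such estimates were proved, with a view to transcendence theory, by Masser \cite{M} and Fischler \cite{Fi}. Fischler and Nakamaye \cite{FN} obtained much sharper ones from a theorem about Seshadri constants. The purpose of this article is to give a simpler proof of that theorem.

\medskip

We work over an algebraically closed field $F$. Varieties, curves included, are reduced and irreducible. Throughout, $X$ is an {\em equivariant compactification} of $G$: a projective variety, possibly singular, which contains $G$ as a dense open subset in such a way that addition extends to an action $G\times X\ra X$. The compactifications of Serre \cite{S}, used in \cite{FN}, are of this kind. Two definitions from \cite{FN} are needed for the statements.

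\begin{definition}
For a subvariety $V\subset X$ of positive dimension which meets $\Omega$, put
$$
\rho(V)=\left(\frac{\deg_L(V)}{\sum_{x\in\Omega}\mult_x(V)}\right)^{1/\dim(V)}.
$$
The Seshadri constant $\epsilon(\Omega,L)$ is the infimum of $\rho(C)$ over all curves $C$ meeting $\Omega$. A subvariety is Seshadri exceptional if it is maximal among those with $\rho(V)=\epsilon(\Omega,L)$.
\end{definition}

For $S\subset G$ we write $S(r)=S+\cdots+S$, with $r$ terms, and $S(0)=\{0\}$.

\begin{definition}
If $H$ is a translate of a connected algebraic subgroup of dimension $h\geq1$, with closure $\bar H$ in $X$, put
$$
\mu(\Omega,H,L)=\frac1h\left(\frac{\deg_L(\bar H)}{|(\Omega\cap H)(h)|}\right)^{1/h}.
$$
Let $\mu(\Omega,L)=\mu(\Omega,G,L)$, and let $\nu(\Omega,L)$ be the infimum of $\mu(\Omega,H,L)$ over all such $H$ meeting $\Omega$.
\end{definition}

For Serre compactifications, the following is the main theorem of \cite{FN} (Theorem 0.3 there).

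\begin{theorem}\label{main}
Assume that $\epsilon(\Omega,L)<\mu(\Omega,L)$. Let $V$ be Seshadri exceptional, and let $H$ be the smallest translate of a connected algebraic subgroup containing $V\cap G$. Then
\begin{itemize}
\item[$(i)$] $H\neq G$;
\item[$(ii)$] $\epsilon(\Omega,L)\geq\mu(\Omega,H,L)$.
\end{itemize}
\end{theorem}

We obtain both parts from a single inequality. Its hypothesis holds by definition when $V$ is Seshadri exceptional, and trivially when $V$ is a curve.

\begin{theorem}\label{degree}
Let $V\subset X$ be a subvariety of dimension $n\geq1$ meeting $\Omega$, such that $\rho(C)\geq\rho(V)$ for every curve $C\subset V$ meeting $\Omega$. Let $H$ be the smallest translate of a connected algebraic subgroup containing $V\cap G$. Put $h=\dim(H)$ and $r=h-n+1$. Then
$$
\deg_L(\bar H)\leq \big(r\rho(V)\big)^h\,|(\Omega\cap V)(r)|.
$$
In particular $\rho(V)\geq\mu(\Omega,H,L)$.
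\end{theorem}

The case of curves gives Corollary 0.4 of \cite{FN} directly, so that the existence of exceptional subvarieties is not needed.

\begin{cor}\label{lower}
We have $\epsilon(\Omega,L)\geq\nu(\Omega,L)$.
\end{cor}

The interpolation estimate, Corollary 0.5 of \cite{FN}, then follows from a vanishing theorem as it does there. We denote by $m_x$ the ideal sheaf of a point $x$.

\begin{cor}\label{interp}
Assume that $F={\bf C}$ and that $X$ is smooth. Let $\alpha$ be an integer with $d\leq\alpha<\nu(\Omega,L)$. Then, both for $M=K_X+L$ and for $M=L$, the evaluation map
$$
H^0(X,M)\ra\bigoplus_{x\in\Omega}H^0\left(X,M\ts\oo_X/m_x^{\alpha+1-d}\right)
$$
is surjective.
\end{cor}

The model for our proof is an elementary fact: a polynomial of degree less than $|S|$ in each of $r$ variables which vanishes on the grid $S^r$ is zero. The role of $S$ is played here by the infinitesimal neighbourhood $Z$ of order $m=\lfloor k\rho(V)\rfloor$ of $\Omega\cap V$ in $V$. The role of the polynomial is played by $s(v_1+\cdots+v_r)$, where $s$ is a section of $kL$. If $s$ has multiplicity greater than $rm$ on $(\Omega\cap V)(r)$, this expression vanishes on $Z^r$. Freeing the variables one after another shows that it vanishes identically, and a count of dimensions gives Theorem \ref{degree}.

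\medskip

In \S\ref{secback} we collect what is needed about groups and compare this argument with earlier ones. In \S\ref{secsesh} we treat one variable, first alone and then with parameters. The results stated above are proved in \S\ref{secproofs}.

\section{Background}\label{secback}

\subsection{Equivariant Compactifications}\label{subgroups}

For $g\in G$ let $t_g$ be the automorphism $x\mapsto g+x$ of $X$. The line bundles $t_g^\ast L$ form a family over the connected variety $G$, so their degree on any given curve is constant. Thus
\begin{equation}\label{num}
t_g^\ast L\equiv L\quad\mbox{for all } g\in G,
\end{equation}
where $\equiv$ denotes numerical equivalence. We also need the classical description of the subgroup generated by a subvariety (compare \cite{B}, \S I.2).

\begin{lemma}\label{sums}
Let $U\subset G$ be a closed subvariety of dimension $n$ containing $0$. There is a smallest connected algebraic subgroup $H$ containing $U$, and $U(\dim(H)-n+1)$ is dense in $H$.
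\end{lemma}

\noindent
{\bf Proof of Lemma \ref{sums}} The closures $W_j$ of the sets $U(j)$ in $G$ form an increasing chain of subvarieties. Let $j\geq1$ be the first index with $W_j=W_{j+1}$, so that $\dim(W_j)\geq n+j-1$. From $W_j+U\subset W_j$ we get $W_j+W_j\subset W_j$. For $w\in W_j$ the inclusion $w+W_j\subset W_j$ is an equality for reasons of dimension, whence $-w\in W_j$. So $W_j$ is a connected algebraic subgroup, and it lies in every algebraic subgroup containing $U$. It is therefore the required $H$, and $j\leq\dim(H)-n+1$. \qed

\medskip

Equivariance cannot be dropped from Theorem \ref{main}. Embed $G={\bf C}^2$ in $\pp^1\times\pp^1$ by $(x,y)\mapsto(x,y-x^2)$, and take $\Omega=\{0\}$ and $L=\oo(1,3)$. Then $\epsilon(\Omega,L)=1<\sqrt6/2=\mu(\Omega,L)$. The exceptional curve $\pp^1\times\{0\}$ meets $G$ in the parabola $y=x^2$, which generates $G$.

\subsection{Connection with Previous Proofs}

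The idea of constructing a section by linear algebra and forcing it to vanish on $V+\cdots+V$ is taken from \cite{FN}. For one point and a curve on an abelian variety, the inequality $\rho(V)\geq\mu(\Omega,H,L)$ goes back to Nakamaye (\cite{N1}, Lemma 3.3). Ohta's later work on abelian varieties \cite{O} uses that lemma as an input. We know of no earlier proof of the full theorem other than the one in \cite{FN}.

What changes here is the way in which the vanishing is obtained. Fischler and Nakamaye follow the differentiation method of \cite{EKL,N2,NR}. Their central step is the estimate $\mult_V(s)\geq\mult_\Omega(s)-\epsilon(\Omega,L)$ (\cite{FN}, Theorem 2.6), and it has four ingredients:
\begin{itemize}
\item invariant differential operators, which turn $s$ into a non-zero section on $V$;
\item a lemma from \cite{N2} on the multiplicities of this section at possibly singular points of $V$;
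\item the description of $\epsilon(\Omega,L)$ by asymptotic separation of jets, which supplies auxiliary divisors whose tangent cones meet properly;
\item a refined B\'ezout inequality for an intersection which may have excess components.
\end{itemize}
They iterate the estimate to prove $(i)$. A further argument, showing that $V$ remains exceptional in $\bar H$, then gives $(ii)$.

We use neither this estimate nor any of the four ingredients, and multiplicities along positive-dimensional subvarieties never appear. The infinitesimal information is carried by the finite scheme $Z^r$, and our induction only asks whether a section is zero. Its step, Lemma \ref{grid}, amounts to the remark that an extension of sheaves without sections has no sections. Apart from the asymptotic Riemann--Roch formula, the only substantial theorem used for Theorem \ref{main} is Kleiman's theorem on nef divisors. Both are also needed in \cite{FN}, the latter through Lemma 2.2 there.

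The individual tools have precedents. Lemma \ref{one} is known in substance: see Debarre (\cite{D}, Lemma 1) for abelian varieties, and the first part of the proof of Proposition 5 of Nakamaye and Ratazzi \cite{NR}. In \cite{NR} the number of summands is also governed by the codimension of $V$. For polynomials on grids see \cite{A}, Lemma 2.1, and, with multiplicities, \cite{DKSS}, Lemma 8. Induction on the length of a finite parameter scheme is familiar from the proof of the theorem of the cube (\cite{Mu}, \S10). Our contribution is the observation that the grid argument, applied to the non-reduced scheme $Z$, replaces the differentiation method.

\section{Seshadri Constants and Finite Subschemes}\label{secsesh}

The group law plays no part in this section.

\subsection{Sections on an Exceptional Subvariety}

We use two standard facts, valid in every characteristic, about a projective variety $W$ of dimension $n\geq1$.
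\begin{itemize}
\item[(a)] If $E$ is the exceptional divisor of the blow-up of $W$ along a finite set $\Sigma$, then $(-E)^n=-\sum_{x\in\Sigma}\mult_x(W)$ (\cite{Fu}, \S4.3).
\item[(b)] If an ${\bf R}$-Cartier divisor $N$ on $W$ is nef, that is, has non-negative degree on all curves, then $N^{\dim(W')}\cdot W'\geq0$ for all subvarieties $W'\subset W$ (Kleiman \cite{K}; see \cite{L}, \S1.4).
\end{itemize}

\begin{lemma}\label{one}
Let $V$ be as in Theorem \ref{degree}, and let $\ii\subset\oo_V$ be the ideal sheaf of the finite set $\Omega\cap V$. Let $k,j$ be positive integers with $j>k\rho(V)$. Then $H^0(V,M\ts\ii^j)=0$ for every line bundle $M\equiv kL|_V$ on $V$.
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{one}} Write $\rho=\rho(V)$ and $e=\sum_{x\in\Omega}\mult_x(V)$, so that $\deg_L(V)=\rho^ne$. Let $\pi:\tilde V\ra V$ be the blow-up of $\ii$, with exceptional divisor $E$. The divisor $N=\pi^\ast L-\rho E$ is nef. Indeed, it is positive on contracted curves because $-E$ is $\pi$-ample. On the strict transform of a curve $C\subset V$ its degree is $\deg_L(C)-\rho\sum_{x\in\Omega}\mult_x(C)$ by (a), and this is non-negative by hypothesis.

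A non-zero section of $M\ts\ii^j$ would give an effective divisor in the class $\pi^\ast M-jE$. Since $\pi(E)$ is finite, intersection products involving both $E$ and a pull-back are zero. So (b) and (a) would give
$$
0\leq(\pi^\ast M-jE)\cdot N^{n-1}=k\deg_L(V)-j\rho^{n-1}e=(k\rho-j)\rho^{n-1}e,
$$
contrary to $j>k\rho$. \qed

\subsection{Families over a Finite Scheme}

A section {\em vanishes on} a closed subscheme if its scheme-theoretic restriction is zero.

\begin{lemma}\label{grid}
Let $V$ be a variety and $Z\subset V$ a closed subscheme with ideal sheaf $\jj$. Let $T$ be a finite $F$-scheme and $\mm$ a line bundle on $T\times V$. Assume that, for each point $t\in T$, the restriction $\mm_t$ of $\mm$ to $\{t\}\times V$ satisfies $H^0(V,\mm_t\ts\jj)=0$. Then every section of $\mm$ which vanishes on $T\times Z$ is zero.
\end{lemma}

\noindent
{\bf Proof of Lemma \ref{grid}} Write $T={\rm Spec}(A)$ and choose a composition series $A=A_0\supset\cdots\supset A_\ell=0$. Each $A$-module $A_i/A_{i+1}$ is the residue field $F$ of a point $t_i\in T$. The ideal sheaf of $T\times Z$ is $A\ts_F\jj$. It is filtered by the ideals $A_i\ts_F\jj$, and the $i$-th quotient is a copy of $\jj$ on $\{t_i\}\times V$. Tensoring with the locally free sheaf $\mm$, we see that the sheaf of sections of $\mm$ vanishing on $T\times Z$ is a successive extension of the sheaves $\mm_{t_i}\ts\jj$. None of these has a non-zero global section, so neither does the extension. \qed

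\section{Proofs of the Main Results}\label{secproofs}

\noindent
{\bf Proof of Theorem \ref{degree}} Choose $x\in\Omega\cap V$. Replacing $V,H,\Omega,L$ by $V-x,H-x,\Omega-x,t_x^\ast L$ changes none of the numbers in the statement, so we may assume that $0\in V$. Then $H$ is a subgroup, and $\bar H$ is an equivariant compactification of $H$ containing $V$. Replacing $G,X,\Omega,L$ by $H,\bar H,\Omega\cap V,L|_{\bar H}$, we may also assume that $H=G$ and $\Omega\subset V$. Put $U=V\cap G$. By Lemma \ref{sums}, $U(r)$ is dense in $X$.

Fix $k\geq1$ and put $m=\lfloor k\rho(V)\rfloor$. Let $\ii\subset\oo_V$ be the ideal sheaf of $\Omega$, and let $Z$ be the subscheme of $V$ defined by $\ii^{m+1}$. It is finite and contained in $G$. Suppose that $s\in H^0(X,kL)$ has multiplicity greater than $rm$ at every point of $\Omega(r)$. We show that $s=0$ by proving the following assertion for $i=0,\ldots,r$:
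\begin{itemize}
\item[$(P_i)$] For every $g\in U(i)$, the pull-back of $s$ by the morphism
$$
Z^{r-i}\ra X,\qquad (z_1,\ldots,z_{r-i})\mapsto g+z_1+\cdots+z_{r-i},
$$
is zero.
\end{itemize}

At each point of $Z^r$ the maximal ideal is a sum of $r$ ideals, one from each factor, whose $(m+1)$-st powers are zero. Its $(rm+1)$-st power is therefore zero. The sum map sends the points of $Z^r$ into $\Omega(r)$, so the pull-back of $s$ lies in this power. This proves $(P_0)$.

Assume $(P_i)$ for some $i<r$, and let $g\in U(i)$. Put $T=Z^{r-i-1}$. The action of $G$ on $X$ gives a morphism
$$
a:T\times V\ra X,\qquad (z_1,\ldots,z_{r-i-1},v)\mapsto (g+z_1+\cdots+z_{r-i-1})+v.
$$
For each point $t\in T$, the restriction of $a^\ast(kL)$ to $\{t\}\times V$ is the restriction to $V$ of a translate of $kL$. By (\ref{num}) and Lemma \ref{one}, it has no non-zero section vanishing on $Z$. Now $a^\ast s$ vanishes on $T\times Z$ by $(P_i)$, so $a^\ast s=0$ by Lemma \ref{grid}. Restricting to $T\times\{v\}$ for $v\in U$ gives $(P_{i+1})$ at the point $g+v$. Every point of $U(i+1)$ has this form, so the induction is complete.

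Assertion $(P_r)$ says that $s$ vanishes at every point of the dense set $U(r)$. Hence $s=0$. In other words, a section of $kL$ is determined by its jets of order $rm$ at the points of $\Omega(r)$. These points lie in the smooth variety $G$ of dimension $h$, so
$$
h^0(X,kL)\leq|\Omega(r)|\binom{r\lfloor k\rho(V)\rfloor+h}{h}.
$$
Since $L$ is ample, $h^0(X,kL)=\deg_L(X)k^h/h!+O(k^{h-1})$ (\cite{L}, Example 1.2.19). Multiplying by $h!/k^h$ and letting $k\ra\infty$ gives the stated bound for $\deg_L(\bar H)$.

For the last assertion we return to the original notation. We have $r\leq h$, and $(\Omega\cap V)(r)+(h-r)x\subset(\Omega\cap H)(h)$. Hence $\deg_L(\bar H)\leq(h\rho(V))^h|(\Omega\cap H)(h)|$, which means that $\rho(V)\geq\mu(\Omega,H,L)$. \qed

\bigskip

\noindent
{\bf Proof of Theorem \ref{main}} Every curve $C$ meeting $\Omega$ satisfies $\rho(C)\geq\epsilon(\Omega,L)=\rho(V)$. So Theorem \ref{degree} applies and gives $(ii)$. If $H$ were equal to $G$, then $(ii)$ would contradict the assumption $\epsilon(\Omega,L)<\mu(\Omega,L)$. This proves $(i)$. \qed

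\bigskip

\noindent
{\bf Proof of Corollary \ref{lower}} Theorem \ref{degree} with $V=C$ gives $\rho(C)\geq\nu(\Omega,L)$ for every curve $C$ meeting $\Omega$. Now take the infimum over $C$. \qed

\bigskip

\noindent
{\bf Proof of Corollary \ref{interp}} Let $\pi:Y\ra X$ be the blow-up of the ideal sheaf $\ii_\Omega$ of $\Omega$, with exceptional divisor $E$, and write $\epsilon=\epsilon(\Omega,L)$. As in the proof of Lemma \ref{one}, $\pi^\ast L-\epsilon E$ is nef. Corollary \ref{lower} gives $\alpha<\epsilon$, so
$$
D=\pi^\ast L-\alpha E=\left(1-\frac\alpha\epsilon\right)\pi^\ast L+\frac\alpha\epsilon\left(\pi^\ast L-\epsilon E\right)
$$
is nef and big. For such a divisor on a smooth complex projective variety, the Kawamata--Viehweg theorem (\cite{L}, Theorem 4.3.1) gives $H^1(Y,K_Y+D)=0$. Since $K_Y=\pi^\ast K_X+(d-1)E$, the direct image of $\oo_Y(K_Y+D)$ is $(K_X+L)\ts\ii_\Omega^{\alpha+1-d}$. By the Leray spectral sequence, the first cohomology group of this sheaf injects into $H^1(Y,K_Y+D)$ and is therefore zero. This settles the case $M=K_X+L$.

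To pass to $M=L$ we use a well-known section of $-K_X$ (compare \cite{HT} for vector groups). Through the action of $G$, a basis of the Lie algebra defines $d$ vector fields on $X$ which are independent at every point of $G$. Their exterior product is a section of $-K_X$ with no zero in $G$. Multiplication by this section maps $H^0(X,K_X+L)$ to $H^0(X,L)$ and is bijective on jets at the points of $\Omega$. The evaluation map for $L$ is therefore surjective as well. \qed

\end{document}
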